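\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\noi}{\noindent}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rn}[1]{[\![ #1 ]\!]}

\begin{document}

\title{\bf Thin sets, $p$-stable random Fourier series and recentered Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract.} {\it Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza proved that $p$-stationary sets are Sidon for $1<p<2$, and that $p$-stable $q$-Rider sets are exactly the $s$-Rider sets, where $s'p'=2q'$. We derive both theorems from two elementary inequalities, the main one being obtained by testing a random polynomial against one Riesz product with recentered factors. Neither the Marcus--Pisier theory nor any extraction of quasi-independent sets is needed.}
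\medskip

\noi{\bf AMS Classification numbers.} Primary: 43A46; secondary: 42A55; 42A61; 60G52
\medskip

\noi{\bf Key-words.} Entropy; Rider set; Riesz product; Sidon set; stable law; stationary set

\section{Introduction}

Throughout, $G$ is a compact abelian group, integrals over $G$ refer to its Haar probability $m$, and the dual group $\Gamma$ is written additively. The trigonometric polynomials form the space $\cP$, and those with spectrum in $\Lambda\subset\Gamma$ form the subspace $\cP_\Lambda$. The set $\Lambda$ is \emph{Sidon} when
\[
\|\hat f\|_1\le S\,\|f\|_\infty,\qquad\forall f\in\cP_\Lambda,
\]
and the least such $S$ is its Sidon constant. Given independent copies $(Z_\gamma)_{\gamma\in\Gamma}$ of an integrable random variable $Z$, put
\[
f_Z=\sum_\gamma Z_\gamma\hat f(\gamma)\gamma,\qquad \rn{f}_Z=\E\,\|f_Z\|_\infty .
\]
We write $\rn{f}$ if $Z$ is a random sign, and $\rn{f}_p$ if $Z$ is complex $p$-stable, $1<p\le2$, that is, $\E\exp(i\re\bar zZ)=\exp(-|z|^p)$.

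By a theorem of Rider \cite{Ri}, one may replace $\|f\|_\infty$ by $\rn{f}$ in the definition of Sidon sets. Two wider classes came out of this. A set is \emph{$s$-Rider}, $1\le s<2$, if $\|\hat f\|_s\le C\rn{f}$ on $\cP_\Lambda$; these sets were characterized arithmetically by Rodr\'{\i}guez-Piazza \cite{Ro}. A set is \emph{stationary} if $\rn{f}\le C\|f\|_\infty$ on $\cP_\Lambda$; Pisier \cite{Pi} showed that such a set need not be Sidon.

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} considered the $p$-stable versions of both notions. With primes denoting conjugate exponents, their two main results are the following.
\begin{enumerate}
\item If $1<p<2$ and $\Lambda$ is \emph{$p$-stationary}, i.e.\ $\rn{f}_p\le C\|f\|_\infty$ on $\cP_\Lambda$, then $\Lambda$ is Sidon (\cite{LLQR}, Theorem~3.1).
\item If $1\le q<p\le2$, then $\Lambda$ is \emph{$p$-stable $q$-Rider}, i.e.\ $\|\hat f\|_q\le C\rn{f}_p$ on $\cP_\Lambda$, if and only if it is $s$-Rider with $s'=2q'/p'$ (\cite{LLQR}, Theorem~4.2).
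\end{enumerate}
Both proofs start from the description of $\rn{\ }_p$ found by Marcus and Pisier \cite{MaPi}. The first also uses Pisier's criterion for Sidonicity \cite{Pi2} and an extraction theorem of Rodr\'{\i}guez-Piazza. The second uses the characterization in \cite{Ro}, which depends in turn on Bourgain's lemma on unions of quasi-independent sets (see \cite{Bo}).

The purpose of this note is to prove the two results without any of these tools. We rely on Jensen's inequality, on the tail estimate for a single stable variable and, only in order to pass from real signs to complex ones, on the usual contraction principle.

The idea is as follows. Quasi-independence normally serves to ensure that a Riesz product has integral $1$. This can be arranged for \emph{arbitrary} characters, by subtracting from each new character its mean with respect to the product already built. Little is lost as long as these means are small, and they are small on average as long as the product has small entropy.

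The ingredients have a history. The recentered product is a discrete case of Eldan's stochastic localization \cite{El}, namely a linear tilt in the sense of Chen and Eldan (\cite{ChEl}, Section~2.4). Bounding the large Fourier coefficients of a density by its entropy is the principle of Chang's lemma (\cite{Ch}; see also \cite{IMR}, \cite{Lee}). Within the theory of Sidon sets, the closest argument is that of Bourgain and Lewko \cite{BoLe}, who extract a subsystem close to a martingale difference sequence and then form a Riesz product. Lower bounds for suprema which compare conditional variances with entropy appear in the recent Bayesian proofs of the majorizing measure and Bernoulli theorems (\cite{Za}, \cite{PaZh}, \cite{LiZa}), and our quantity $d(A)$ is a one-scale relative of J.~Liu's rate--distortion functional used there. Finally, Lemma~\ref{upper} is a form of the easy half of the Marcus--Pisier theorem. Our contribution is Lemma~\ref{lower} and the direct route from it to the two theorems.

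Section~2 contains the two lemmas, and Sections~3 and~4 the two theorems. Section~5, on which nothing else depends, recovers the remaining equivalent conditions listed in \cite{LLQR}, Theorem~4.3.

\section{Two basic estimates for random norms}

From now on, $Z$ is complex, integrable, not almost surely zero, and has a rotation invariant law, so that $\rn{f}_Z$ depends only on $|\hat f|$. This covers the stable variables and the Steinhaus variable $\sigma$, which is uniform on the unit circle. By the contraction principle,
\begin{equation}\label{signs}
\tfrac12\,\rn{f}\le\rn{f}_\sigma\le2\,\rn{f}.
\end{equation}
We also assume that $0\notin\Lambda$. This is harmless: the bounds $|\hat f(0)|\le\|f\|_\infty$ and $\|f-\hat f(0)\|_\infty\le2\|f\|_\infty$, applied to $f$ or to $f_Z$, show that an inequality of Sidon or Rider type passes from $\Lambda$ to $\Lambda\cup\{0\}$.

The law of $Z$ will enter only through the function
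\[
\Phi(u)=\E\min\big(|uZ|,|uZ|^2\big),\qquad u\ge0 .
\]
It increases continuously from $0$ to $\infty$. Moreover $\Phi(u)/u$ is non-decreasing, while $\Phi(u)/u^2$ is non-increasing and tends to $\E|Z|^2$ as $u\to0$. We say that $Z$ has \emph{index} $p\in(1,2]$ if, for some $\kappa\ge1$,
\begin{equation}\label{index}
\Phi(u)\le\kappa u^p\quad(u\ge0),\qquad \Phi(u)\ge\kappa^{-1}u^p\quad(0\le u\le1).
\end{equation}
Every $Z\in L^2$ has index $2$, with $\kappa=1$ for $Z=\sigma$. A $p$-stable variable with $p<2$ has index $p$. Indeed, it is classical that $t^p\,\PP(|Z|>t)$ stays between two positive constants for $t\ge1$, and
\[
\Phi(u)=\int_0^12t\,\PP(|uZ|>t)\,dt+\int_1^\infty\PP(|uZ|>t)\,dt .
\]

By a \emph{density} we mean a bounded measurable $h\ge0$ on $G$ with $\int h=1$. Its \emph{entropy} is $H(h)=\int h\log h$. Jensen's inequality, applied to $\log(\e^F/h)$ and the probability $h\,dm$, gives
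\begin{equation}\label{gibbs}
\int Fh\le H(h)+\log\int\e^F
\end{equation}
for every bounded real $F$. In particular $H(h)\ge0$.

\begin{lemma}[{\bf Upper estimate}]\label{upper}
For every density $h$ and every $g\in\cP$ with $\hat g(0)=0$,
\[
\rn{g*h}_Z\le4\Big(H(h)+\sum_\gamma\Phi(|\hat g(\gamma)|)\Big).
\]
Consequently, if $Z$ has index $p$,
\begin{equation}\label{upperp}
\rn{g*h}_Z\le8\kappa\,\|\hat g\|_p\,H(h)^{1/p'} .
\end{equation}
\end{lemma}

\noi{\bf Proof.} The function $F=(g*h)_Z=g_Z*h$ has integral zero. Hence the four variables $\sup_G\re(i^kF)$, $0\le k\le3$, are non-negative, and their sum is at least $\|F\|_\infty$. They have the same law, so $\E\|F\|_\infty\le4\,\E\sup_G\re F$.

Write $g_Z=U+V$, where $U$ collects the terms with $|Z_\gamma\hat g(\gamma)|\le1$. Applying \eqref{gibbs} to $y\mapsto\re U(x-y)$ for each $x$, we get
\[
\sup_G\re F\le H(h)+\log\int\e^{\re U}+\sum_\gamma|\hat V(\gamma)| .
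\]
For fixed $x$, the terms of $\re U(x)$ are independent, centered and bounded by $1$. Since $\e^t\le1+t+t^2$ on $[-1,1]$, we have $\E\,\e^{\re U(x)}\le\exp\sum_\gamma\E|\hat U(\gamma)|^2$. By concavity of the logarithm,
\[
\E\sup_G\re F\le H(h)+\sum_\gamma\E\big(|\hat U(\gamma)|^2+|\hat V(\gamma)|\big)=H(h)+\sum_\gamma\Phi(|\hat g(\gamma)|).
\]

For \eqref{upperp}, let $\|\hat g\|_p=1$. The first inequality, used for $\lambda g$ with $\lambda>0$, gives $\rn{g*h}_Z\le4(H(h)/\lambda+\kappa\lambda^{p-1})$. Let $\lambda$ tend to $H(h)^{1/p}$.\hfill$\square$
\bigskip

Let us say that a density $h$ \emph{detects} a finite set $A\subset\Gamma$ if
\[
\sum_{\gamma\in A}|\hat h(\gamma)|^2\ge\frac{|A|}2 .
\]
The normalized indicator of a small neighborhood of $0$ does so. We put
\[
d(A)=\inf\{H(h)\,;\ h\text{ detects }A\}.
\]
Note that this number does not depend on $Z$.

\begin{lemma}[{\bf Lower estimate}]\label{lower}
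Let $f=\sum_{n=1}^Na_n\gamma_n$, with distinct characters $\gamma_n$ and $|a_1|\ge\dots\ge|a_N|$, and set $A_n=\{\gamma_1,\dots,\gamma_n\}$. Suppose that $u_1\ge\dots\ge u_N>0$ satisfy
\begin{equation}\label{budget}
\Phi(u_1)+\dots+\Phi(u_n)\le d(A_n),\qquad1\le n\le N .
\end{equation}
Then
\[
\rn{f}_Z\ge\frac1{16}\sum_{n=1}^N|a_n|\,\frac{\Phi(u_n)}{u_n}\,.
\]
\end{lemma}

\noi{\bf Proof.} We may suppose $a_n\ge0$. Write $Z_n=Z_{\gamma_n}$, let $\E_n$ denote integration in $Z_n$ alone, and put
\[
\xi_n=\frac{u_nZ_n}{2\max(1,|u_nZ_n|)}\,.
\]
By rotation invariance, $Z_n$, $\xi_n$, $\xi_n^2$ and $Z_n\xi_n$ have mean zero. By the definition of $\Phi$,
\begin{equation}\label{xi}
|\xi_n|\le\frac12,\qquad\E|\xi_n|^2\le\frac{\Phi(u_n)}4,\qquad\E\,Z_n\overline{\xi_n}=\frac{\Phi(u_n)}{2u_n}\,.
\end{equation}
The recentered Riesz product is defined by $h_0=1$ and
\[
c_n=\int\gamma_nh_{n-1},\qquad w_n=\re\big(\xi_n(\gamma_n-c_n)\big),\qquad h_n=h_{n-1}(1+w_n).
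\]
If $h_{n-1}$ is a density, then $|w_n|\le1$ and $\int w_nh_{n-1}=0$, so $h_n$ is a density too. It depends only on $Z_1,\dots,Z_n$, and $\E_nw_n=0$. Thus $(h_n(x))_n$ is a bounded martingale for each $x\in G$. Set $v_n=1-\E|c_n|^2$.
\smallskip

We first test $f_Z$ against $h_N$. By \eqref{xi},
\[
\E_n(Z_nh_n)=\frac{\Phi(u_n)}{4u_n}\,\overline{(\gamma_n-c_n)}\,h_{n-1}.
\]
Since $\int\gamma_n\overline{(\gamma_n-c_n)}\,h_{n-1}=1-|c_n|^2$ and $\E(Z_nh_N)=\E(Z_nh_n)$, we obtain
\begin{equation}\label{test}
\rn{f}_Z\ge\Big|\E\int f_Z\,h_N\Big|=\frac14\sum_{n=1}^Na_n\frac{\Phi(u_n)}{u_n}\,v_n .
\end{equation}

Next, we bound the entropy. We have
\[
\E_nw_n^2=\tfrac12\,|\gamma_n-c_n|^2\,\E|\xi_n|^2\le\tfrac12\,\Phi(u_n),
\]
and, because $(1+w)\log(1+w)\le w+w^2$ for $w\ge-1$,
\[
h_n\log h_n\le(1+w_n)\,h_{n-1}\log h_{n-1}+(w_n+w_n^2)\,h_{n-1}.
\]
Hence $\E_nH(h_n)\le H(h_{n-1})+\frac12\Phi(u_n)$, and \eqref{budget} gives $\E H(h_n)\le\frac12d(A_n)$. By Markov's inequality, $h_n$ detects $A_n$ with probability at most $1/2$. As $|\hat h_n|\le1$ in any case,
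\[
\E\sum_{k=1}^n|\hat h_n(\gamma_k)|^2\le\frac{3n}4\,.
\]

Finally, for $k\le n$, the variable $c_k$ is the conditional expectation of $\int\gamma_kh_n=\overline{\hat h_n(\gamma_k)}$ given $Z_1,\dots,Z_{k-1}$. So $\E|c_k|^2\le\E|\hat h_n(\gamma_k)|^2$, and therefore
\[
v_1+\dots+v_n\ge\frac n4,\qquad1\le n\le N .
\]
The weights $a_n\Phi(u_n)/u_n$ are non-negative and non-increasing. Summation by parts then shows that the last sum in \eqref{test} is at least $\frac14\sum_na_n\Phi(u_n)/u_n$.\hfill$\square$

\section{Stationary sets are Sidon when the variance is infinite}

The first result of \cite{LLQR} uses nothing about the stable law beyond its rotation invariance, its integrability and its lack of a second moment.

\begin{theorem}\label{stationary}
Assume that $\E|Z|^2=\infty$, for instance that $Z$ is $p$-stable with $1<p<2$. If
\[
\rn{f}_Z\le C\,\|f\|_\infty,\qquad\forall f\in\cP_\Lambda,
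\]
then $\Lambda$ is a Sidon set.
\end{theorem}

\noi{\bf Proof.} Let $S$ be the Sidon constant of a finite non-empty set $A\subset\Lambda$. We must bound $S$ independently of $A$.

Suppose that $h$ detects a non-empty $B\subset A$, and let $g=\sum_{\gamma\in B}\gamma$. The Sidon inequality for $(g*h)_\sigma$, followed by \eqref{upperp} for the Steinhaus variable, gives
\[
\frac{|B|}2\le\sum_{\gamma\in B}|\hat h(\gamma)|\le S\,\rn{g*h}_\sigma\le8S\sqrt{|B|\,H(h)} .
\]
Hence $d(B)\ge|B|/(16S)^2$ for all $B\subset A$.

We now return to $Z$ and define $u>0$ by $\Phi(u)=(16S)^{-2}$. Lemma~\ref{lower} applies to every $f\in\cP_A$, with all $u_n$ equal to $u$:
\[
\frac{\Phi(u)}{16u}\,\|\hat f\|_1\le\rn{f}_Z\le C\,\|f\|_\infty .
\]
So $S\le16Cu/\Phi(u)$. Since $S=1/(16\sqrt{\Phi(u)})$, this reads
\begin{equation}\label{variance}
\Phi(u)/u^2\le(256\,C)^2 .
\end{equation}
The left-hand side tends to $\E|Z|^2=\infty$ as $u\to0$. Thus $u\ge u_0$ for some $u_0>0$ depending only on $C$ and $Z$, and $S\le1/(16\sqrt{\Phi(u_0)})$.\hfill$\square$
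\medskip

\noi{\bf Remark.} In the $p$-stable case, with $C\ge1$, \eqref{index} and \eqref{variance} bound the Sidon constant by $K_p\,C^{p/(2-p)}$, where $K_p$ depends only on $p$.

\section{Stable Rider sets}

In the last two sections, we fix $1\le q<p\le2$ and put
\[
\eps=1-\frac{p'}{q'}=p'\Big(\frac1q-\frac1p\Big)\in(0,1].
\]
The constants hidden in $\lesssim$ and $\gtrsim$ may depend on $\Lambda$, $Z$, $p$ and $q$, and on nothing else. Here is the second result of \cite{LLQR}.

\begin{theorem}\label{rider}
The $p$-stable $q$-Rider sets are exactly the $s$-Rider sets, where $s=\frac{2q'}{2q'-p'}$ (and $s=1$ if $q=1$).
\end{theorem}

We obtain it by showing that both properties amount to the same lower bound on $d(A)$. The proof also gives the Lorentz space refinement of \cite{LLQR}, Theorem~4.4. With $(a_n^*)$ the non-increasing rearrangement of $|a|$, recall that
\begin{equation}\label{lorentz}
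\|a\|_{q,\infty}:=\sup_nn^{1/q}a_n^*\ \le\ \|a\|_q\ \le\ \|a\|_{q,1}:=\sum_nn^{-1/q'}a_n^* .
\end{equation}

\begin{theorem}\label{equiv}
If $Z$ has index $p$, the four assertions below are equivalent:

$(1)$ $\|\hat f\|_q\lesssim\rn{f}_Z$ for $f\in\cP_\Lambda$;

$(2)$ $\|\hat f\|_{q,\infty}\lesssim\rn{f}_Z$ for $f\in\cP_\Lambda$;

$(3)$ $d(A)\gtrsim|A|^\eps$ for finite $A\subset\Lambda$;

$(4)$ $\|\hat f\|_{q,1}\lesssim\rn{f}_Z$ for $f\in\cP_\Lambda$.
\end{theorem}

\noi{\bf Proof.} $(4)\Rightarrow(1)\Rightarrow(2)$ follows from \eqref{lorentz}.
\smallskip

\noi$(2)\Rightarrow(3)$. Let $h$ detect $A$. Since $|\hat h|\le1$,
\begin{equation}\label{third}
\big|\{\gamma\in A\,;\ |\hat h(\gamma)|\ge1/2\}\big|\ge|A|/3 .
\end{equation}
With $g=\sum_{\gamma\in A}\gamma$, assertion $(2)$ and \eqref{upperp} yield
\[
|A|^{1/q}\lesssim\|\hat g\hat h\|_{q,\infty}\lesssim\rn{g*h}_Z\lesssim|A|^{1/p}H(h)^{1/p'},
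\]
that is, $H(h)\gtrsim|A|^\eps$.
\smallskip

\noi$(3)\Rightarrow(4)$. Suppose that $d(A)\ge\delta|A|^\eps$, with $0<\delta\le1$. Define $u_n$ by $\kappa u_n^p=\delta\eps\,n^{\eps-1}$. This sequence is non-increasing and bounded by $1$, and \eqref{index} gives
\[
\sum_{k=1}^n\Phi(u_k)\le\delta\eps\sum_{k=1}^nk^{\eps-1}\le\delta n^\eps,\qquad
\frac{\Phi(u_n)}{u_n}\gtrsim n^{(\eps-1)/p'}=n^{-1/q'} .
\]
Lemma~\ref{lower} now gives $(4)$.\hfill$\square$
\medskip

\noi{\bf Proof of Theorem~\ref{rider}.} We have $1\le s<2$ and $s'=2q'/p'$, so the pairs $(p,q)$ and $(2,s)$ produce the same $\eps$. Apply $(1)\Leftrightarrow(3)$ to the $p$-stable variable with the first pair, and to $\sigma$ with the second. Then use \eqref{signs}.\hfill$\square$

\section{Orlicz spaces and quasi-independent subsets}

Theorem~4.3 of \cite{LLQR} contains four more descriptions of these sets, due to Rodr\'{\i}guez-Piazza when $p=2$. For completeness, we derive them as well.

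Let $1/\alpha=1/p+1/q'$, so that $1-1/\alpha=\eps/p'$, and let $\|\ \|_\psi$ be the Luxemburg norm of $\psi(x)=\exp(x^{p'})-1$. Call a finite set $R\subset\Gamma$ a \emph{relation} if $\sum_{\gamma\in R}\pm\gamma=0$ for some choice of signs. A set containing no non-empty relation is \emph{quasi-independent}.

\begin{theorem}
The assertions of Theorem~\ref{equiv} are equivalent to each of the following:

$(5)$ $\|\sum_\gamma b_\gamma\hat g(\gamma)\gamma\|_\psi\lesssim\|b\|_{q'}\|\hat g\|_p$ for $b\in\ell_{q'}(\Lambda)$ and $g\in\cP_\Lambda$;

$(6)$ $\|f\|_\psi\lesssim\|\hat f\|_\alpha$ for $f\in\cP_\Lambda$;

$(7)$ $\|\sum_{\gamma\in A}\gamma\|_\psi\lesssim|A|^{1/\alpha}$ for finite $A\subset\Lambda$;

$(8)$ every finite $A\subset\Lambda$ has a quasi-independent subset $B$ with $|B|\gtrsim|A|^\eps$.
\end{theorem}

\noi{\bf Proof.} $(1)\Rightarrow(5)$. Let $\|b\|_{q'}=\|\hat g\|_p=1$ and $f=\sum_\gamma b_\gamma\hat g(\gamma)\gamma$. For every density $h$, H\"older's inequality, $(1)$ and \eqref{upperp} give
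\[
\Big|\int fh\Big|\le\|\hat g\hat h\|_q\le C\,H(h)^{1/p'} .
\]
If $E=\{\re(i^kf)>t\}$ has positive measure, take for $h$ its normalized indicator, whose entropy is $\log(1/m(E))$. We find $m(E)\le\exp(-(t/C)^{p'})$. Therefore $m(|f|>2t)\le4\exp(-(t/C)^{p'})$ for all $t>0$, and $\|f\|_\psi\lesssim1$.
\smallskip

\noi$(5)\Rightarrow(6)$. Factor $\hat f=b\,\hat g$ with $|b|=|\hat f|^{\alpha/q'}$ and $|\hat g|=|\hat f|^{\alpha/p}$.
\smallskip

\noi$(6)\Rightarrow(7)$. Take $f=\sum_{\gamma\in A}\gamma$.
\smallskip

\noi$(7)\Rightarrow(8)$. We use the classical random selection, which goes back to Pisier \cite{Pi2}. Let $n=|A|\ge1$ and $F=\sum_{\gamma\in A}(\gamma+\bar\gamma)$. For $r\ge1$ we have $\|F\|_r\lesssim r^{1/p'}\|F\|_\psi\lesssim r^{1/p'}n^{1/\alpha}$. Expanding $F^r$ and using $r!\ge(r/\e)^r$, we see that the number of relations of size $r$ in $A$ is at most
\[
\frac1{r!}\int F^r\le\big(Cr^{-1/p}n^{1/\alpha}\big)^r,
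\]
with a constant $C\ge1$. Put $k=\lfloor(4C)^{-p'}n^\eps\rfloor$. If $k=0$, any one-point subset of $A$ will do. Otherwise, choose $D\subset A$ uniformly among the subsets of size $2k$. It contains a given set of size $r$ with probability at most $(2k/n)^r$. So the expected number of relations in $D$ of size greater than $k$ is at most
\[
\sum_{r>k}\big(2C\,(k/n^\eps)^{1/p'}\big)^r\le\sum_{r>k}2^{-r}<1 .
\]
Fix $D$ with no such relation, and let $R\subset D$ be a maximal relation, possibly empty. A union of two disjoint relations is a relation, so $B=D\setminus R$ is quasi-independent, and $|B|\ge k\gtrsim n^\eps$.
\smallskip

\noi$(8)\Rightarrow(3)$. This is the usual proof of Chang's lemma. Let $h$ detect $A$. By \eqref{third} and $(8)$, there is a quasi-independent $B\subset A$ with $|B|\gtrsim|A|^\eps$ on which $|\hat h|\ge1/2$. Choose $\theta_\gamma$ of modulus $1$ with $\theta_\gamma\int\gamma h=|\hat h(\gamma)|$. The ordinary Riesz product $P=\prod_{\gamma\in B}\big(1+\frac14\re(\theta_\gamma\gamma)\big)$ has integral $1$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/4$, inequality \eqref{gibbs} gives
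\begin{equation}
H(h)\ge\int h\log P\ge\Big(\frac18-\frac1{16}\Big)|B|\gtrsim|A|^\eps .\tag*{$\square$}
\end{equation}

\end{document}
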